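\documentclass{amsart}

\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Schwartz}{\mathscr{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title[Well-posedness for NLS and mKdV via Liouville's theorem]
{Sharp well-posedness for the cubic NLS and mKdV via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harrop-Griffiths, Killip, and
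Vi\c san that the cubic nonlinear Schr\"odinger equation and the complex
modified Korteweg--de Vries equation, with either sign, are globally
well-posed in $H^s(\R)$ whenever $s>-\frac12$.

The transfer matrix in time of the Lax pair is an entire function of the
spectral parameter. We show that its growth is controlled by the $H^s$ norm
of the data alone. Liouville's theorem then identifies all weak limits of
smooth solutions, and a convex conserved quantity converts weak convergence
into norm convergence. One argument covers both equations. It needs no
commuting flows, no tightness, and no dispersive estimates.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns two evolution equations for a complex-valued function
$q(t,x)$ on $\R\times\R$: the cubic Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS}
i\p_t q=-q''\pm2|q|^2q
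\end{equation}
and the complex modified Korteweg--de Vries equation
\begin{equation}\label{mKdV}\tag{mKdV}
\p_t q=-q'''\pm6|q|^2q'.
\end{equation}
Primes denote derivatives in $x$. Upper signs are defocusing and lower signs
are focusing. As in \cite{HKV}, we reserve $\pm$ for this distinction and write
\[
r:=\pm\bar q .
\]

For both equations, each datum $q$ in the Schwartz space $\Schwartz$ launches
a unique global solution $t\mapsto\Phi_tq$, which is smooth with values in
$\Schwartz$ and has constant $L^2$ norm; see \cite{Kato,MTsutsumi}. This
classical fact is presupposed by the statement below. It is the only
well-posedness result that we import.

\begin{thrm}[Global well-posedness, \cite{HKV}]\label{T:main}
Fix $s>-\frac12$ and one of the equations \eqref{NLS} or \eqref{mKdV}, with
either sign. Then the map $(t,q)\mapsto\Phi_tq$ on $\R\times\Schwartz$ has
exactly one jointly continuous extension $\R\times H^s(\R)\to H^s(\R)$.
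\end{thrm}

Restricting to real data gives the same conclusion for the real mKdV. For
\eqref{NLS} and \eqref{mKdV} the range of $s$ cannot be enlarged, because norm
inflation occurs for $s\leq-\frac12$; see \cite[Appendix~A]{HKV} and the
references there.

Let us recall the background. Contraction arguments reach $s\geq0$ for NLS
\cite{YTsutsumi} and $s\geq\frac14$ for mKdV \cite{KPV93}; the real mKdV
solutions were shown to be global in \cite{CKSTT,Guo,Kishimoto}. Such
arguments can go no further, since the solution map then ceases to be
uniformly continuous on bounded sets \cite{CCT,KPV01}. A priori bounds down to
the critical index $-\frac12$ were derived from complete integrability by
Koch--Tataru \cite{KT} and by Killip--Vi\c san--Zhang \cite{KVZ}. These bounds
produce weak limits of smooth solutions. It remains to show that the limits
are unique and are attained in norm.

Harrop-Griffiths, Killip, and Vi\c san \cite{HKV} accomplished this with the
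method of commuting flows of \cite{KV}. They prove local smoothing for each
equation and for its difference from a regularized flow, deduce tightness of
orbits, and show that the difference flows tend to the identity. Each of these
steps requires separate multilinear estimates for the two equations. Forlano
\cite{Forlano} simplified that argument for the real mKdV when
$0\leq s<\frac12$. We know of no other proof that covers negative $s$.

The proof given here bypasses all of these steps. Correspondingly, it does not
recover the local smoothing estimates of \cite{HKV}, which are of independent
interest.

\subsection{Outline of the proof}

Each equation is the compatibility condition for a pair of linear systems
$\psi'=U\psi$ and $\p_t\psi=V\psi$, whose coefficients are polynomials in a
spectral parameter $k$; see \cite{AKNS,ZS}. Given a Schwartz solution, fix $x$
and let $T(k)$ be the propagator of the second system from time $0$ to time
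$t$. This is an entire function of order at most three.

The matrix $V$ contains $|q|^2$ and derivatives of $q$, so the differential
equation for $T$ gives no bound in terms of the $H^s$ norm. However, on a
double sector $\Sigma$ that omits only the unit disk and a narrow cone about
the imaginary axis, we have the factorization
\begin{equation}\label{E:intro}
T=N(q(t))\cdot[\text{diagonal matrix}]\cdot N(q(0))^{-1}.
\end{equation}
Here $N(q)$ is built from two solutions of a Riccati equation. It is close to
the identity, depends weakly continuously on $q\in H^s$, and determines $q$.
All three factors in \eqref{E:intro} are controlled by the $H^s$ norm, and the
Phragm\'en--Lindel\"of principle extends this control to the whole plane.

Thus the transfer matrices of an $H^s$-bounded sequence of solutions form a
normal family, even though $V$ has no meaning in the limit. If $T$ and
$\tilde T$ are two limits arising from the same limiting datum, then the
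exponentially large factors cancel in $\tilde TT^{-1}$. This quotient is
bounded, and Liouville's theorem makes it the identity. By \eqref{E:intro},
the two weak limits at time $t$ coincide.

To obtain norm convergence, we use a uniformly convex conserved quantity. It
can only decrease under weak limits. Since the preceding argument also runs
backward in time, it cannot decrease at all.

Several ingredients come from earlier work. The closest is that of Zhang
\cite[Lemma~12]{Zhang}, who proves uniqueness of classical solutions of the
defocusing NLS hierarchy by applying the Phragm\'en--Lindel\"of and Liouville
theorems to a quotient of time transfer matrices. There, the growth bound
comes from pointwise bounds on the solutions and their derivatives. What we
add is a growth bound that depends only on the $H^s$ norm, for both signs.
This is what allows the argument to be applied to rough limits. The same
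complex-analytic device is familiar from the Borg--Marchenko theorem; see
\cite{Bennewitz}. A related spectral construction of NLS flows, for smooth
non-decaying data, appears in \cite{KWXZ}.

The conserved quantities that we use are those of \cite{KT,KVZ,HKV}, and the
idea of combining several spectral parameters to raise the regularity is taken
from \cite{KVZ}. Our Riccati variables are classical; in the notation of
\cite{HKV} they are $2g_{21}/(2+\gamma)$ and $2g_{12}/(2+\gamma)$. We prove
everything that we need about these objects. Weak continuity of the flow was
established by dispersive methods for NLS in $L^2$ \cite{GM} and for mKdV in
$H^{1/4}$ \cite{CK}. Passing from weak to strong convergence by conservation
and reversibility is a standard part of the energy method
\cite[Chapter~3]{Cazenave}.

Section~\ref{S:2} contains two elementary lemmas, and Section~\ref{S:3}
constructs the Riccati variables. In Section~\ref{S:4} we prove
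\eqref{E:intro} and introduce the convex conserved quantity.
Section~\ref{S:5} gives the Liouville argument. Section~\ref{S:6} completes the
proof of Theorem~\ref{T:main} and treats $s\geq0$.

\section{Notation and preliminary estimates}\label{S:2}

Until Section~\ref{S:6} we assume that
\[
-\tfrac12<s\leq0 ,
\]
and constants may depend on $s$. We use the unitary Fourier transform and set
$\|f\|_{H^s}=\|\langle\xi\rangle^s\hat f\|_{L^2}$, where
$\langle\xi\rangle^2=1+\xi^2$. The closed ball of radius $\delta$ about the
origin in $H^s$ is denoted by $B_\delta$. For matrices, $|\cdot|$ is the
operator norm. The spectral parameter will mostly lie in the closed set
\[
\Sigma:=\bigl\{k\in\C:\ |k|\geq1\text{ and }|\Re k|\geq\tfrac14|k|\bigr\}.
\]

\subsection{Sobolev spaces}
For $\kappa\geq1$ we define rescaled norms on $H^s$ and $H^{s+1}$ by
\begin{align*}
\|f\|_{X_\kappa}^2&:=\|\kappa^{-1}f(\cdot/\kappa)\|_{H^s}^2
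 =\kappa^{-1}\int\langle\xi/\kappa\rangle^{2s}|\hat f(\xi)|^2\,d\xi,\\
\|g\|_{Y_\kappa}^2&:=\|g(\cdot/\kappa)\|_{H^{s+1}}^2
 =\kappa\int\langle\xi/\kappa\rangle^{2s+2}|\hat g(\xi)|^2\,d\xi .
\end{align*}
We have $\langle\xi/\kappa\rangle\geq\langle\xi\rangle/\kappa$, and
$|2k+i\xi|\gtrsim|k|+|\xi|$ for $k\in\Sigma$ and $\xi\in\R$. Hence
\begin{equation}\label{E:resolvent}
\|(2k+\p)^{-1}f\|_{Y_{|k|}}\lesssim\|f\|_{X_{|k|}}
\leq|k|^{-(s+\frac12)}\|f\|_{H^s}\qtq{for}k\in\Sigma .
\end{equation}

\begin{lem}[Products]\label{L:products}
Uniformly for $\kappa\geq1$,
\begin{equation}\label{E:products}
\|g\|_{L^\infty}\lesssim\|g\|_{Y_\kappa}\qtq{and}
\|fg\|_{X_\kappa}+\Bigl|\int fg\,dx\Bigr|
\lesssim\|f\|_{X_\kappa}\|g\|_{Y_\kappa},
\end{equation}
where the integral is the duality pairing. If $f\in\Schwartz$, then also
\begin{equation}\label{E:half line}
\sup_{x\in\R}\Bigl|\int_{-\infty}^xfg\,dy\Bigr|
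\lesssim\|f\|_{X_\kappa}\|g\|_{Y_\kappa}.
\end{equation}
Finally, if $f_n\wto f$ in $H^s$ and $g_n\wto g$ in $H^{s+1}$, then
$f_ng_n\wto fg$ in $H^s$.
\end{lem}

\begin{proof}
By rescaling, we may take $\kappa=1$. Note that $0\leq-s<\frac12<s+1$. In
particular, $H^{s+1}$ is an algebra that embeds in both $L^\infty$ and
$H^{-s}$. Multiplication by $g$ is bounded on $L^2$ and on $H^{s+1}$, hence on
$H^{-s}$ by interpolation and on $H^s$ by duality. This gives
\eqref{E:products}.

For \eqref{E:half line}, translate so that $x=0$. Write
$\mathbf 1_{y<0}=h+\chi$ with $h(y)=e^y\mathbf 1_{y<0}$. Then $h\in H^{-s}$,
because $|\hat h|\lesssim\langle\xi\rangle^{-1}$. The function $\chi$ is
bounded and Lipschitz, so it is a multiplier on $H^{-s}$. The integral is at
most
\[
\|fg\|_{H^s}\|h\|_{H^{-s}}+\|f\|_{H^s}\|\chi g\|_{H^{-s}}
\lesssim\|f\|_{H^s}\|g\|_{H^{s+1}} .
\]

For the last claim, let $\varphi\in C_c^\infty$. Rellich's theorem gives
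$\varphi g_n\to\varphi g$ in $H^{-s}$, so
$\int f_ng_n\varphi\to\int fg\varphi$. This suffices, since $f_ng_n$ is
bounded in $H^s$.
\end{proof}

\subsection{Entire functions}
We say that an entire matrix-valued function $F$ is \emph{subquartic} if
$e^{-\eta|k|^4}|F(k)|$ is bounded on $\C$ for every $\eta>0$. Products of
subquartic functions are subquartic.

\begin{lem}[Phragm\'en--Lindel\"of]\label{L:PL}
If $F$ is subquartic, then for all $\eta>0$ and $k\in\C$,
\begin{equation}\label{E:PL}
|F(k)|\leq e^{\eta(|k|^4+2)}\sup_{z\in\Sigma}e^{-\eta|z|^4/2}|F(z)| .
\end{equation}
In particular, a subquartic function that is bounded on $\Sigma$ is constant.
\end{lem}

\begin{proof}
Only points of $\Omega:=\C\setminus\Sigma$ need attention. If
$|\Re k|\leq\frac14|k|$, then
\[
\Re(k^4)=|k|^4-8(\Re k)^2(\operatorname{Im}k)^2\geq\tfrac12|k|^4 .
\]
Therefore $\Re(k^4)\geq\frac12|k|^4-2$ on all of $\overline\Omega$, and
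$e^{-\eta k^4}F(k)\to0$ as $k\to\infty$ in $\overline\Omega$. As
$\p\Omega\subset\Sigma$, the maximum principle for this function gives
\eqref{E:PL}. If $F$ is bounded on $\Sigma$, we send $\eta\to0$ and apply
Liouville's theorem.
\end{proof}

\section{The Riccati variables}\label{S:3}

The spatial part of the Lax pair is
\begin{equation}\label{E:ZS}
\psi'=U\psi,\qquad U:=k\sigma_3+Q,\qquad
\sigma_3:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
Q:=\begin{bmatrix}0&q\\r&0\end{bmatrix}.
\end{equation}
The ratios $u=\psi_2/\psi_1$ and $v=\psi_1/\psi_2$ formed from its solutions
obey
\begin{equation}\label{E:Riccati}
u'+2ku=r-qu^2\qtq{and}v'-2kv=q-rv^2 .
\end{equation}
We solve the first of these equations by a power series. For $k\in\Sigma$ and
$q\in H^s$, let
\[
u_1:=(2k+\p)^{-1}r,\qquad
u_m:=-(2k+\p)^{-1}\sum_{l=1}^{m-1}q\,u_l\,u_{m-l},\qquad
A_m:=\int qu_m\,dx .
\]
By Plancherel's theorem,
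\begin{equation}\label{E:A1}
A_1(k;q)=\pm\int\frac{|\hat q(\xi)|^2}{2k-i\xi}\,d\xi .
\end{equation}
The small parameter in the expansion is
\[
\eps=\eps(k;q):=|k|^{-(s+\frac12)}\|q\|_{H^s}.
\]

\begin{lem}[Multilinear bounds]\label{L:multi}
There is a constant $C$ such that for all $k\in\Sigma$ and $m\geq1$,
\begin{equation}\label{E:terms}
\|u_m\|_{Y_{|k|}}\leq(C\eps)^{2m-1}\qtq{and}|A_m|\leq(C\eps)^{2m}.
\end{equation}
Moreover, $A_m$ is a sum of at most $4^m$ expressions of the form
\[
(-2\pi)^{1-m}\int_{\xi_1+\dots+\xi_{2m}=0}P(\xi;k)\prod_{j=1}^{2m}\hat f_j(\xi_j),
\qquad P(\xi;k)=\prod_{l=1}^{2m-1}\frac1{2k+i\zeta_l},
\]
where each $f_j$ is $q$ or $r$, and each $\zeta_l$ is the sum of a subset of
the $\xi_j$. For arbitrary $f_j\in H^s$, these symbols satisfy
\begin{equation}\label{E:multi}
\int_{\xi_1+\dots+\xi_{2m}=0}|P(\xi;k)|\prod_{j=1}^{2m}|\hat f_j(\xi_j)|
\leq C^m|k|^{-m(2s+1)}\prod_{j=1}^{2m}\|f_j\|_{H^s}.
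\end{equation}
\end{lem}

\begin{proof}
Unfolding the recursion writes $u_m$ as a sum of terms, whose number is a
Catalan number and so is at most $4^m$. Each term is formed from $2m-1$
factors $q$ or $r$ by multiplication and by $2m-1$ applications of
$(2k+\p)^{-1}$. Repeated use of \eqref{E:resolvent} and \eqref{E:products}
gives \eqref{E:terms}, and taking Fourier transforms gives the formula for
$A_m$. Our norms see only the modulus of the Fourier transform. The same
estimates therefore apply when the factors are replaced by functions with
Fourier transforms $|\hat f_j|$, and $(2k+\p)^{-1}$ by the multiplier
$|2k+i\xi|^{-1}$. This yields \eqref{E:multi}.
\end{proof}

\begin{defn}
Fix a sufficiently small $\delta_0=\delta_0(s)>0$. We call $(k,q)$
\emph{admissible} if $k\in\Sigma$ and $\eps(k;q)\leq\delta_0$. For such a pair
we set
\[
u(k;q):=\sum_{m\geq1}u_m,\qquad v(k;q):=u(-k;r),\qquad
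A(k;q):=\sum_{m\geq1}A_m=\int qu\,dx,
\]
and define the matrix functions of $x$
\[
N(q):=\begin{bmatrix}1&v\\u&1\end{bmatrix},\qquad
D(q):=\diag\Bigl(\exp\int_{-\infty}^xqu\,dy,\ \exp\int_{-\infty}^xrv\,dy\Bigr).
\]
The matrix $D(q)$ is defined only when $q\in\Schwartz$.
\end{defn}

Note that if $q\in B_{\delta_0}$, then $(k,q)$ is admissible for every
$k\in\Sigma$.

\begin{prop}[Properties of the Riccati variables]\label{P:Riccati}
For admissible $(k,q)$, the functions $u$ and $v$ belong to $H^{s+1}$ and
solve \eqref{E:Riccati}, and $|A|\leq1$. In addition:
\begin{enumerate}
\item[(i)] Each of $N$, $N^{-1}$, $D$, and $D^{-1}$ equals $I+O(\eps)$,
uniformly in $x$. Also, $N\to I$ as $|x|\to\infty$.
\item[(ii)] If $q\in\Schwartz$, then $NDe^{kx\sigma_3}$ is a fundamental
matrix for \eqref{E:ZS}.
\item[(iii)] If $q_n\wto q$ in $B_{\delta_0}$, then $N(q_n)\to N(q)$ for each
$x\in\R$ and $k\in\Sigma$.
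\item[(iv)] For each $k\in\Sigma$, the map $q\mapsto u(k;q)$ is injective on
$B_{\delta_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{E:terms}, the series converge geometrically, with
$\|u\|_{Y_{|k|}}+\|v\|_{Y_{|k|}}\lesssim\eps$ and $|A|\lesssim\eps^2$. Summing
the recursion gives the first equation in \eqref{E:Riccati}. Replacing $(k,q)$
by $(-k,r)$ gives the second. Claim (i) follows from \eqref{E:products} and
\eqref{E:half line}, since elements of $H^{s+1}$ are continuous and vanish at
infinity.

When $q\in\Schwartz$, the equations \eqref{E:Riccati} show that $u,v\in C^1$.
They also show that the two columns of $NDe^{kx\sigma_3}$ solve \eqref{E:ZS}.
This matrix is invertible by (i), which proves (ii).

For (iii), induction and the last part of Lemma~\ref{L:products} give
$u_m(q_n)\wto u_m(q)$ in $H^{s+1}$ for each $m$. The series converges
uniformly on $B_{\delta_0}$, so $u(q_n)\wto u(q)$ in $H^{s+1}$ and hence
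pointwise. The same applies to $v$.

For (iv), suppose that $q$ and $\tilde q$ produce the same $u$. Then
$r-\tilde r=(q-\tilde q)u^2$ by \eqref{E:Riccati}, and so
\[
\|q-\tilde q\|_{X_{|k|}}=\|r-\tilde r\|_{X_{|k|}}
\lesssim\delta_0^2\|q-\tilde q\|_{X_{|k|}} .
\]
As $\delta_0$ is small, this forces $q=\tilde q$.
\end{proof}

\section{Dynamics and conservation laws}\label{S:4}

\subsection{The transfer matrix}
We begin by recalling the temporal part of the Lax pair. Put
\[
W:=2kU+\sigma_3(Q'-Q^2)\qtq{and}Z:=Q''-2Q^3,
\]
and define
\begin{alignat*}{3}
V&:=iW,&\qquad\omega(k)&:=2ik^2&\qquad&\text{for \eqref{NLS}},\\
V&:=-2kW-Z-[Q,Q'],&\qquad\omega(k)&:=-4k^3&\qquad&\text{for \eqref{mKdV}}.
\end{alignat*}
Using $\sigma_3Q=-Q\sigma_3$ and $Q^2=qrI$, one finds
\begin{align*}
W'-[U,W]&=\sigma_3Z,\\
\bigl(Z+[Q,Q']\bigr)'-\bigl[U,Z+[Q,Q']\bigr]&=Q'''-6Q^2Q'-2k\sigma_3Z .
\end{align*}
In matrix form, our equations read $\p_tQ=i\sigma_3Z$ and
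$\p_tQ=-Q'''+6Q^2Q'$. Each is therefore equivalent to
\begin{equation}\label{E:ZC}
\p_tU=V'-[U,V].
\end{equation}

Given a Schwartz solution $q(t)$, we define its \emph{transfer matrix}
$T(t,x,k)$ by
\[
\p_tT=VT,\qquad T(0,x,k)=I .
\]
The matrix $V$ is traceless and is a polynomial of degree at most three in
$k$. Thus $T$ is entire in $k$ and $\det T=1$. Gronwall's inequality gives
$|T|\leq\exp(C\langle k\rangle^3)$, so $T$ is subquartic. This constant $C$
depends on $t$ and on pointwise bounds for the solution, and we make no use of
its size. Lastly, $V\to\omega\sigma_3$ as $|x|\to\infty$, locally uniformly in
$t$, and so
\begin{equation}\label{E:T limit}
T(t,x,k)\to e^{t\omega(k)\sigma_3}\qtq{as}|x|\to\infty .
\end{equation}

\begin{prop}[Factorization]\label{P:factor}
Let $q(t)$ be a Schwartz solution. If $(k,q(0))$ and $(k,q(t))$ are
admissible, then for every $x\in\R$,
\begin{equation}\label{E:factor}
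T(t,x,k)=N(q(t))\,D(q(t))\,D(q(0))^{-1}\,e^{t\omega(k)\sigma_3}\,N(q(0))^{-1}.
\end{equation}
Moreover, $A(k;q(t))=A(k;q(0))$.
\end{prop}

\begin{proof}
We indicate time by a subscript. By \eqref{E:ZC}, the matrix
$G:=T'-U_tT+TU_0$ solves $\p_tG=VG$. It vanishes at $t=0$, and hence for all
$t$. It follows that $T$ maps solutions of \eqref{E:ZS} at time $0$ to
solutions at time $t$. By Proposition~\ref{P:Riccati}(ii), there is a matrix
$\Gamma$, independent of $x$, such that
$TN_0D_0e^{kx\sigma_3}=N_tD_te^{kx\sigma_3}\Gamma$. Equivalently,
\[
e^{kx\sigma_3}\,\Gamma\,e^{-kx\sigma_3}=D_t^{-1}N_t^{-1}\,T\,N_0D_0 .
\]
The right-hand side is bounded in $x\in\R$. Since $\Re k\neq0$, the matrix
$\Gamma$ must be diagonal, and the left-hand side is simply $\Gamma$.

Sending $x\to-\infty$ and using \eqref{E:T limit}, we find
$\Gamma=e^{t\omega\sigma_3}$. This proves \eqref{E:factor}. Sending
$x\to+\infty$ in the upper left entry gives
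$e^{A(k;q(t))}=e^{A(k;q(0))}$. The exponents agree because $|A|\leq1$.
\end{proof}

The identification of $\Gamma$ is where we use that the problem is posed on
the line. Some such input is necessary, since the periodic NLS flow is not
weakly continuous even in $L^2$; see \cite{Molinet}.

\subsection{A convex conserved quantity}
For $-\frac12<s<0$ and $q\in B_{\delta_0}$, let
\[
E(q):=\pm\int_1^\infty\kappa^{2s}\Re A(\kappa;q)\,d\kappa .
\]

\begin{prop}[A priori bound and convexity]\label{P:E}
Let $-\frac12<s<0$. There are $\delta\in(0,\delta_0)$ and $c,\theta>0$ such
that $E$ is continuous on $B_\delta$ and the following hold:
\begin{enumerate}
\item[(i)] The set $\cO:=\{q\in B_\delta:E(q)<\theta\}$ is an open
neighborhood of $0$ in $H^s$. Schwartz solutions that start in $\cO$ remain in
$\cO$ for all time and conserve $E$.
\item[(ii)] If $p_n\wto p$ in $B_\delta$ and the sequence $E(p_n)$ converges,
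then
\begin{equation}\label{E:lsc}
\lim_{n\to\infty}E(p_n)\geq E(p)+c\limsup_{n\to\infty}\|p_n-p\|_{H^s}^2 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Write $E=\sum E_m$, where $E_m$ is the contribution of $A_m$. By \eqref{E:A1},
\[
E_1(q)=\int\Bigl(\int_1^\infty\frac{2\kappa^{2s+1}\,d\kappa}{4\kappa^2+\xi^2}\Bigr)
|\hat q(\xi)|^2\,d\xi\approx\|q\|_{H^s}^2,
\]
as one sees by splitting the inner integral at $\kappa=\langle\xi\rangle$. For
$m\geq2$, Lemma~\ref{L:multi} shows that $E_m$ is the restriction to the
diagonal of a real $2m$-linear form on $H^s$, with norm at most
\[
(4C)^m\int_1^\infty\kappa^{2s-m(2s+1)}\,d\kappa\leq\frac{(4C)^m}{2s+1}.
\]
Consequently, for $\delta$ small, $E$ is smooth on a neighborhood of
$B_\delta$ and
\[
d^2E(q)[f,f]=2E_1(f)+O\bigl(\delta^2\|f\|_{H^s}^2\bigr)\approx\|f\|_{H^s}^2
\qtq{for}q\in B_\delta .
\]
Taylor's formula now provides $c>0$ such that
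\begin{equation}\label{E:convex}
E(\tilde p)\geq E(p)+dE(p)[\tilde p-p]+c\|\tilde p-p\|_{H^s}^2
\qtq{for all}p,\tilde p\in B_\delta .
\end{equation}
Taking $\tilde p=p_n$ proves (ii).

Taking $p=0$ in \eqref{E:convex} gives $E(q)\geq c\|q\|_{H^s}^2$. With
$\theta:=c\delta^2/4$, we get $\cO\subset B_{\delta/2}$, and so $\cO$ is open.
By Proposition~\ref{P:factor}, a Schwartz solution starting in $\cO$ conserves
$E$ for as long as it stays in $B_\delta$. During that time it stays in
$\cO\subset B_{\delta/2}$. By continuity, it never leaves.
\end{proof}

\section{Uniqueness of weak limits}\label{S:5}

We now come to the central step of the proof.

\begin{prop}[Weak convergence of solutions]\label{P:weak}
Let $-\frac12<s<0$. Suppose that $q_n\in\cO\cap\Schwartz$, that $q_n\wto q$ in
$H^s$, and that $t_n\to t$ in $\R$. Then $\Phi_{t_n}q_n$ converges weakly in
$H^s$, and the limit depends only on $t$ and $q$.
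\end{prop}

\begin{proof}
The functions $p_n:=\Phi_{t_n}q_n$ lie in the weakly compact set $B_\delta$.
It therefore suffices to consider two sequences $(t_n,q_n)$ and
$(\tilde t_n,\tilde q_n)$ as in the statement, with the same limit $(t,q)$, for
which $p_n\wto p$ and $\tilde p_n\wto\tilde p$, and to prove that $p=\tilde p$.

Fix $x\in\R$. Let $T_n(k)$ be the transfer matrix at $(t_n,x)$ of the solution
with data $q_n$. By \eqref{E:factor} and Proposition~\ref{P:Riccati}(i),
\[
|T_n(k)|\lesssim e^{4|t_n||k|^3}\qtq{for}k\in\Sigma ,
\]
uniformly in $n$. Each $T_n$ is subquartic, so Lemma~\ref{L:PL} gives
\[
|T_n(k)|\leq C_\eta\,e^{\eta|k|^4}\qtq{for all}k\in\C\text{ and }\eta>0,
\]
with $C_\eta$ independent of $n$. By Montel's theorem, a subsequence of $T_n$
converges locally uniformly to a subquartic function $T$ with $\det T=1$.

For $k\in\Sigma$, we rewrite \eqref{E:factor} as
\[
N(p_n)^{-1}\,T_n\,N(q_n)\,e^{-t_n\omega\sigma_3}=D(p_n)D(q_n)^{-1}.
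\]
Along our subsequence, the left-hand side converges, by
Proposition~\ref{P:Riccati}(iii). The right-hand side is diagonal, and both it
and its inverse equal $I+O(|k|^{-(s+\frac12)})$ uniformly in $n$. Thus
\[
T=N(p)\,\Delta\,e^{t\omega\sigma_3}\,N(q)^{-1}\qtq{on}\Sigma,
\]
where $\Delta(k)$ is diagonal and both $\Delta$ and $\Delta^{-1}$ equal
$I+O(|k|^{-(s+\frac12)})$. The second sequence yields $\tilde T$ and
$\tilde\Delta$ with the same properties, with $\tilde p$ in place of $p$.

Consider $F:=\tilde TT^{-1}$. Since $\det T=1$, the inverse of $T$ is its
adjugate, and so $F$ is entire and subquartic. On $\Sigma$, the factors
$e^{t\omega\sigma_3}N(q)^{-1}$ cancel and leave
\[
F=N(\tilde p)\,\tilde\Delta\,\Delta^{-1}N(p)^{-1}
=I+O\bigl(|k|^{-(s+\frac12)}\bigr).
\]
By Lemma~\ref{L:PL}, $F$ is constant. As $s>-\frac12$, the constant is $I$.

We have shown that $N(\tilde p)\tilde\Delta=N(p)\Delta$. Taking the ratio of
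the entries in the first column, we see that $u(k;\tilde p)$ and $u(k;p)$ agree
at $x$. Our subsequences depended on $x$, but $p$ and $\tilde p$ do not, so
this holds for every $x\in\R$. Proposition~\ref{P:Riccati}(iv) now gives
$p=\tilde p$.
\end{proof}

\section{Well-posedness}\label{S:6}

The preceding results suffice to prove Theorem~\ref{T:main} for $s<0$. To
reach all $s\geq0$, we first show that the flow does not move the $H^s$ norm
to high frequencies.

\begin{prop}[Equicontinuity at higher regularity]\label{P:equi}
Let $s\geq0$ and $R>0$. There is $\kappa_0\geq1$ such that every
$q\in\Schwartz$ with $\|q\|_{H^s}\leq R$ satisfies
$\|\Phi_tq\|_{H^s}\lesssim1$ and
\begin{equation}\label{E:equi}
\int_{|\xi|\geq K}|\xi|^{2s}\bigl|\widehat{\Phi_tq}(\xi)\bigr|^2\,d\xi
\lesssim\int\min\bigl\{1,\tfrac{|\xi|}K\bigr\}|\xi|^{2s}|\hat q(\xi)|^2\,d\xi
+K^{-\frac12}
\end{equation}
for all $t\in\R$ and $K\geq\kappa_0$. The constants depend only on $s$ and $R$.
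\end{prop}

\begin{proof}
Let $\sigma:=\max\{0,s-\frac14\}$. We may assume that
$\|\Phi_tq\|_{H^\sigma}\lesssim1$. Indeed, this is conservation of the $L^2$
norm if $\sigma=0$, and otherwise it follows by induction on $\lceil4s\rceil$.

Fix an integer $L\geq2+2\sigma$ and expand in partial fractions:
\[
\mu(\xi):=\frac{\xi^{4L}}{\prod_{j=1}^{2L+1}(4j^2+\xi^2)}
=\sum_{0<|j|\leq2L+1}\frac{c_j}{2j-i\xi}.
\]
Because $\mu$ vanishes to order $4L$ at the origin,
\begin{equation}\label{E:moments}
\sum_jc_j\,j^{-\ell}=0\qtq{for}1\leq\ell\leq4L .
\end{equation}
We apply Lemma~\ref{L:multi} and Proposition~\ref{P:factor} at regularity zero,
where $\eps=|k|^{-1/2}\|q\|_{L^2}$. For $\kappa_0$ large and
$\kappa\geq\kappa_0$, they show that
\[
\beta(\kappa;q):=\pm\kappa\sum_jc_jA(j\kappa;q)
\]
is defined and conserved. We claim that for $q$ in a bounded subset of
$H^\sigma$, and $\kappa_0$ large enough,
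\begin{equation}\label{E:beta}
\beta(\kappa;q)=\int\mu(\xi/\kappa)|\hat q(\xi)|^2\,d\xi+O(\kappa^{-1-2\sigma}).
\end{equation}

By \eqref{E:A1}, the main term is the contribution of $A_1$. By
\eqref{E:terms}, the terms $A_m$ with $m\geq L$ together contribute
$O(\kappa^{1-L})$, which is acceptable.

Now let $2\leq m<L$, let $P$ be one of the symbols in Lemma~\ref{L:multi}, and
put $\Lambda:=|\xi_1|+\dots+|\xi_{2m}|$. We will show that
\begin{equation}\label{E:symbol}
\Bigl|\sum_jc_jP(\xi;j\kappa)\Bigr|
\lesssim(\Lambda/\kappa)^{2\sigma}|P(\xi;\kappa)| .
\end{equation}
If $\Lambda\geq\kappa$, this holds because
$|P(\xi;j\kappa)|\leq|P(\xi;\kappa)|$. If $\Lambda<\kappa$, then
$|P(\xi;\kappa)|\approx\kappa^{1-2m}$, and geometric series give
\[
P(\xi;j\kappa)=\sum_{n\geq0}\frac{a_n(\xi)}{(2j\kappa)^{2m-1+n}}
\qtq{with}|a_n(\xi)|\leq(n+1)^{2m}\Lambda^n .
\]
By \eqref{E:moments}, only indices $n\geq4L+2-2m\geq2\sigma$ survive the sum
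over $j$, and \eqref{E:symbol} follows.

When $\xi_1+\dots+\xi_{2m}=0$, the two largest frequencies are comparable, so
$\Lambda^{2\sigma}\lesssim\prod\langle\xi_l\rangle^\sigma$. We combine this
with \eqref{E:symbol} and apply \eqref{E:multi} at regularity zero to
$\langle\p\rangle^\sigma q$ and $\langle\p\rangle^\sigma r$. The contribution
of $A_m$ to $\beta$ is then
$O(\kappa^{1-2\sigma-m}\|q\|_{H^\sigma}^{2m})$. As $m\geq2$, this proves
\eqref{E:beta}.

Finally, we equate \eqref{E:beta} at times $0$ and $t$, multiply by
$\kappa^{2s-1}$, and integrate over $\kappa\geq K$. Since
$2s-2\sigma\leq\frac12$, the errors contribute $O(K^{-1/2})$. For the main
terms,
\[
\int_K^\infty\mu(\xi/\kappa)\kappa^{2s-1}\,d\kappa=|\xi|^{2s}h(|\xi|/K),
\qtq{where}h(y):=\int_0^y\frac{\mu(z)}{z^{2s+1}}\,dz .
\]
The function $h$ is positive and increasing. It satisfies
$h(y)\lesssim\min\{1,y\}$, because $4L-2s\geq1$ and $\mu(z)\lesssim z^{-2}$.
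This proves \eqref{E:equi}. Taking $K=\kappa_0$ and using conservation of the
$L^2$ norm gives the $H^s$ bound, which closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $t_n\to t$ in $\R$, and let $q_n\in\Schwartz$ converge to $q$ in $H^s$. It
suffices to show that
\[
p_n:=\Phi_{t_n}q_n
\]
converges in $H^s$. Indeed, interlacing two such sequences shows that the limit
depends only on $(t,q)$, and so defines an extension of $\Phi$. A diagonal
argument shows that this extension is jointly continuous. It is unique because
$\Schwartz$ is dense.

Suppose first that $-\frac12<s<0$. The equation is invariant under
$q\mapsto\lambda q(\lambda^dt,\lambda x)$, where $d=2$ for \eqref{NLS} and
$d=3$ for \eqref{mKdV}. This scaling is an isomorphism of $H^s$, and
\[
\|\lambda q(\lambda\,\cdot)\|_{H^s}\leq\lambda^{s+\frac12}\|q\|_{H^s}
\qtq{for}0<\lambda\leq1 .
\]
We may therefore assume that $q$ and all the $q_n$ belong to $\cO$.

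By Proposition~\ref{P:weak}, $p_n$ converges weakly to some $p\in B_\delta$.
As $E(p_n)=E(q_n)\to E(q)$, the inequality \eqref{E:lsc} gives
\begin{equation}\label{E:forward}
E(q)\geq E(p)+c\limsup_{n\to\infty}\|p_n-p\|_{H^s}^2 .
\end{equation}
In particular, $p\in\cO$. Choose $\tilde p_n\in\cO\cap\Schwartz$ converging to
$p$ in norm. Both $p_n$ and $\tilde p_n$ converge weakly to $p$. By
Proposition~\ref{P:weak}, the sequence $\Phi_{-t_n}\tilde p_n$ has the same
weak limit as $\Phi_{-t_n}p_n=q_n$, namely $q$. A second application of
\eqref{E:lsc} yields
\[
E(p)=\lim_{n\to\infty}E(\tilde p_n)
=\lim_{n\to\infty}E(\Phi_{-t_n}\tilde p_n)\geq E(q).
\]
Comparing this with \eqref{E:forward}, we conclude that $p_n\to p$ in $H^s$.

Now suppose that $s\geq0$. By the previous case, $p_n$ converges in
$H^{-1/4}$. Hence, for each $K$, its projection to frequencies $|\xi|\leq K$
converges in $H^s$. Since $q_n$ converges in $H^s$, the right-hand side of
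\eqref{E:equi}, evaluated at $q_n$, tends to zero as $K\to\infty$ uniformly in
$n$. Thus $p_n$ is Cauchy in $H^s$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKNS}
M.~J. Ablowitz, D.~J. Kaup, A.~C. Newell, and H.~Segur,
\emph{The inverse scattering transform---Fourier analysis for nonlinear
problems}, Studies in Appl. Math. \textbf{53} (1974), 249--315.

\bibitem{Bennewitz}
C.~Bennewitz, \emph{A proof of the local Borg--Marchenko theorem},
Comm. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem{Cazenave}
T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes
in Mathematics, vol.~10, Amer. Math. Soc., 2003.

\bibitem{CCT}
M.~Christ, J.~Colliander, and T.~Tao, \emph{Asymptotics, frequency modulation,
and low regularity ill-posedness for canonical defocusing equations},
Amer. J. Math. \textbf{125} (2003), 1235--1293.

\bibitem{CKSTT}
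J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao,
\emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and
$\mathbb T$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

\bibitem{CK}
S.~Cui and C.~E. Kenig, \emph{Weak continuity of dynamical systems for the KdV
and mKdV equations}, arXiv:0909.0794.

\bibitem{Forlano}
J.~Forlano, \emph{A remark on the well-posedness of the modified KdV equation
in $L^2$}, arXiv preprint, 2022.

\bibitem{GM}
O.~Goubet and L.~Molinet, \emph{Global attractor for weakly damped nonlinear
Schr\"odinger equations in $L^2(\R)$}, Nonlinear Anal. \textbf{71} (2009),
317--320.

\bibitem{Guo}
Z.~Guo, \emph{Global well-posedness of Korteweg--de Vries equation in
$H^{-3/4}(\R)$}, J. Math. Pures Appl. \textbf{91} (2009), 583--597.

\bibitem{HKV}
B.~Harrop-Griffiths, R.~Killip, and M.~Vi\c san, \emph{Sharp well-posedness for
the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi \textbf{12} (2024),
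Paper No.~e6; arXiv:2003.05011.

\bibitem{Kato}
T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries
equation}, Studies in applied mathematics, Adv. Math. Suppl. Stud., vol.~8,
Academic Press, 1983, 93--128.

\bibitem{KPV93}
C.~E. Kenig, G.~Ponce, and L.~Vega, \emph{Well-posedness and scattering results
for the generalized Korteweg--de Vries equation via the contraction principle},
Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

\bibitem{KPV01}
C.~E. Kenig, G.~Ponce, and L.~Vega, \emph{On the ill-posedness of some
canonical dispersive equations}, Duke Math. J. \textbf{106} (2001), 617--633.

\bibitem{KV}
R.~Killip and M.~Vi\c san, \emph{KdV is well-posed in $H^{-1}$},
Ann. of Math. \textbf{190} (2019), 249--305.

\bibitem{KVZ}
R.~Killip, M.~Vi\c san, and X.~Zhang, \emph{Low regularity conservation laws
for integrable PDE}, Geom. Funct. Anal. \textbf{28} (2018), 1062--1090.

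\bibitem{Kishimoto}
N.~Kishimoto, \emph{Well-posedness of the Cauchy problem for the
Korteweg--de Vries equation at the critical regularity},
Differential Integral Equations \textbf{22} (2009), 447--464.

\bibitem{KT}
H.~Koch and D.~Tataru, \emph{Conserved energies for the cubic nonlinear
Schr\"odinger equation in one dimension}, Duke Math. J. \textbf{167} (2018),
3207--3313.

\bibitem{KWXZ}
S.~Kotani, Y.~Wang, J.~Xu, and S.~Zhang, \emph{Global flows for the cubic
nonlinear Schr\"odinger equation without decay assumptions}, arXiv:2609.23324.

\bibitem{Molinet}
L.~Molinet, \emph{On ill-posedness for the one-dimensional periodic cubic
Schr\"odinger equation}, Math. Res. Lett. \textbf{16} (2009), 111--120.

\bibitem{MTsutsumi}
M.~Tsutsumi, \emph{Weighted Sobolev spaces and rapidly decreasing solutions of
some nonlinear dispersive wave equations}, J. Differential Equations
\textbf{42} (1981), 260--281.

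\bibitem{YTsutsumi}
Y.~Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and
nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\bibitem{ZS}
V.~E. Zakharov and A.~B. Shabat, \emph{Exact theory of two-dimensional
self-focusing and one-dimensional self-modulation of waves in nonlinear media},
Soviet Physics JETP \textbf{34} (1972), 62--69.

\bibitem{Zhang}
S.~Zhang, \emph{Space-time almost periodicity for the defocusing NLS hierarchy
via local Toeplitz operators}, arXiv:2611.29931.

\end{thebibliography}

\end{document}
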